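\documentclass[reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Inverse curvature flow and $L^p$ boundary values]
{Inverse Hessian Curvature Flow in Minkowski Space: $L^p$ boundary values and general initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
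We study the inverse $\sigma_k$ curvature flow of entire spacelike convex hypersurfaces in $\R^{n,1}$ and its self-shrinkers. We show that the Dirichlet problem at infinity for self-shrinkers is solvable for all nonzero nonpositive data in $L^p$ if and only if $p\ge p_*$, where the critical exponent satisfies $n-1<p_*\le n-1+n/k$. For $p>p_*$ this classifies the self-shrinkers whose support function is bounded in $L^p$ on spheres. We then prove that the flow exists for all time from every $C^2$ convex spacelike hypersurface asymptotic to the light cone. If the initial support function has boundary values almost everywhere, not all zero, and its maximal function lies in $L^{p_*}$, the rescaled flow converges locally smoothly to the corresponding self-shrinker. In particular, the subsolution condition and the curvature bound in the convergence theorem of Li, Wang and Yin can both be removed.
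\end{abstract}

\maketitle

\section{Introduction}

Let $\Hn$, $n\ge2$, be the future unit hyperboloid in Minkowski space $\R^{n,1}$, with metric $g$, connection $\nabla$ and ideal boundary $\Sn$. Fix $1\le k\le n$, let $\sigma_k$ be the $k$-th elementary symmetric polynomial, and put $\gamma=\binom nk^{-1/k}$. For a function $v$ on $\Hn$ write $\Lambda_v=\nabla^2v-vg$. This paper concerns the problem
\begin{equation}\label{DP}
\begin{cases}
\left(\frac{\sigma_n}{\sigma_{n-k}}\right)^{\frac1k}(\Lambda_v)=-\gamma v,\quad \Lambda_v>0&\text{in }\Hn,\\
v\to\varphi&\text{on }\Sn,
\end{cases}
\end{equation}
and the inverse $\sigma_k$ curvature flow
\begin{equation}\label{ICF}
\frac{\partial X}{\partial t}=-\sigma_k^{-\frac1k}(\kappa[\cM_t])\,\nu,
\end{equation}
where $\nu$ is the future unit normal and $\kappa$ denotes the principal curvatures. The first line of \eqref{DP} says that the hypersurface $\cM$ with support function $v=\langle X,\nu\rangle$ generates the solution $e^{-\gamma t}\cM$ of \eqref{ICF}. We call any smooth solution $v$ of this line a \emph{self-shrinker}.

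In Euclidean space, inverse curvature flows of closed star-shaped hypersurfaces were treated by Gerhardt \cite{Ger} and Urbas \cite{Ur}. For the inverse mean curvature flow of noncompact convex hypersurfaces, see Daskalopoulos--Huisken \cite{DH} and Choi--Daskalopoulos \cite{CD}. In Minkowski space, Andrews--Chen--Fang--McCoy \cite{ACFM} and Wang--Xiao \cite{WX} studied expanding flows of cocompact and of entire convex hypersurfaces. The Dirichlet problem at infinity for harmonic functions goes back to Choi \cite{Choi}, Anderson \cite{And} and Sullivan \cite{Sul}.

The closest work is that of Li, Wang and Yin. In \cite{LWY1} they settled the cocompact case of \eqref{ICF}. In \cite[Theorem 1.1]{LWY2} they solved \eqref{DP} for continuous, strictly negative $\varphi$. In \cite[Theorem 1.4]{LWY2} they proved longtime existence and convergence of the rescaled flow for smooth strictly convex initial hypersurfaces with such boundary values, under two further hypotheses: the initial support function is a strict subsolution of \eqref{DP} outside a compact set, and $\sigma_k(\kappa[\cM_0])\ge c_0>0$. We strengthen both theorems.

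Let $o=(0,\dots,0,1)$. For $\theta\in\Sn$ and $r\ge 0$ put
\[
y(r,\theta)=(\theta\sinh r,\cosh r),\qquad v^r(\theta)=v(y(r,\theta)).
\]
The norms $\|\cdot\|_p$ refer to the normalized measure on $\Sn$. Let $\mathcal C(\theta)$ be the set of points at distance less than $1$ from the ray $y(\cdot,\theta)$. Limits within $\mathcal C(\theta)$ are called \emph{nontangential}, and $\mathcal Nv(\theta)=\sup_{\mathcal C(\theta)}|v|$ is the \emph{maximal function}. Finally, let $a=a(n,k)$ be the unique root in $(0,1)$ of
\begin{equation}\label{defa}
n(1+a)^k(1-a)=n-(n-k)a .
\end{equation}
For instance, $a=(n-1)/n$ when $k=1$.

Our first result describes the $L^p$ theory of \eqref{DP}.

\begin{theorem}\label{thmA}
There is an exponent $p_*=p_*(n,k)$, with
\begin{equation}\label{window}
n-1<\frac{n-1}{a}<p_*\le n-1+\frac nk,
\end{equation}
that has the following properties.

\textup{(1)} For every $\varphi\in L^{p_*}(\Sn)$ with $\varphi\le0$ and $\varphi\not\equiv0$, there is a unique self-shrinker $v_\varphi$ such that $v_\varphi^r\to\varphi$ in $L^{p_*}$ as $r\to\infty$. It tends to $\varphi$ nontangentially almost everywhere, and without restriction at every point of continuity of $\varphi$. It is the support function of an entire spacelike strictly convex graph.

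\textup{(2)} If $p_*<p\le\infty$, then $\varphi\mapsto v_\varphi$ is a bijection from the nonzero nonpositive functions in $L^p$ onto the self-shrinkers with $\sup_r\|v^r\|_p<\infty$.

\textup{(3)} If $1\le p<p_*$, there is $\varphi\in L^p$ with $\varphi\le-1$ such that no self-shrinker satisfies $v^r\to\varphi$ in measure.
\end{theorem}

The case $p=\infty$ classifies all self-shrinkers with bounded support function. For continuous $\varphi$, it shows that \eqref{DP} is solvable exactly when $\varphi\le0$ and $\varphi\not\equiv0$.

\begin{remark}
In the half-space model $\{(x,s):s>0\}$, the function $v=-s^a$ is a self-shrinker. It tends to zero at all boundary points but one, so almost everywhere limits alone do not give uniqueness. It is bounded in $L^p$ on spheres exactly for $p\le(n-1)/a$, which suggests that $(n-1)/a$ is the critical exponent. By \eqref{window}, this is false for all $n$ and $k$. We do not determine the exact value of $p_*$. For the inverse Gauss curvature flow, \eqref{window} places it in $(n-1,n]$.
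\end{remark}

We turn to the flow. An entire spacelike graph $x_{n+1}=u(x)$ is \emph{asymptotic to the light cone} if $u(x)-|x|\to0$ as $|x|\to\infty$. A \emph{solution} of \eqref{ICF} means a smooth family $\cM_t$, $t>0$, of strictly convex graphs of this kind, with the normal velocity in \eqref{ICF}, whose support functions tend locally uniformly to that of $\cM_0$ as $t\to0$.

\begin{theorem}\label{thmB}
Let $\cM_0$ be an entire spacelike convex graph of class $C^2$ that is asymptotic to the light cone. Then \eqref{ICF} has a unique solution for all $t>0$, and
\[
\sigma_k^{-\frac1k}(\kappa[\cM_t])\le C(n,k)\,\bigl(1+t^{-\frac12}\bigr)\,|\langle X,\nu\rangle| .
\]
If $\cM_0$ is smooth and strictly convex, the solution is smooth up to $t=0$.
\end{theorem}

\begin{theorem}\label{thmC}
In Theorem \ref{thmB}, suppose that the support function $v_0$ of $\cM_0$ has a nontangential limit $\varphi$ almost everywhere and that $\mathcal Nv_0\in L^{p_*}$. If $\varphi\not\equiv0$, then $e^{\gamma t}\cM_t$ converges locally smoothly to the self-shrinker $v_\varphi$. If $\varphi\equiv0$, it converges locally uniformly to the light cone.
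\end{theorem}

\begin{remark}
Every bounded $v_0$ satisfies $\mathcal Nv_0\in L^{p_*}$. Thus \cite[Theorem 1.4]{LWY2} holds with both of its additional hypotheses deleted. Moreover, $\cM_0$ may contain flat pieces, and $\varphi$ may be discontinuous, unbounded, or zero on an open set. Some growth condition is needed for convergence: for $a<b<1$, the rescaled flow starting from $v_0=-s^b$ diverges; see \eqref{horo}.
\end{remark}

Several tools are adapted from earlier work. The speed estimate is modelled on those of Huisken--Ilmanen \cite{HI} and Choi--Daskalopoulos \cite{CD}. The two inequalities in Lemma \ref{concavity} are variants of those of Guan--Sroka \cite{GS} and of Guan--Ren--Wang \cite{GRW} and Zhang \cite{Zh}. The use of the weak Harnack inequality for an eigenvalue follows Sz\'ekelyhidi--Weinkove \cite{SW}. The oscillating data in Lemma \ref{attained} are in the spirit of Wolff \cite{Wo}. The proofs do not rely on the theorems of \cite{LWY2}.

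Section \ref{sec:pre} contains notation and comparison principles. Section \ref{sec:est} gives local estimates for the flow, and Section \ref{sec:long} proves Theorem \ref{thmB} by approximation with cocompact flows. Section \ref{sec:shr} uses the flow to construct self-shrinkers. Section \ref{sec:crit} studies the critical exponent and proves Theorem \ref{thmA}. Section \ref{sec:conv} proves Theorem \ref{thmC}. The algebraic Lemma \ref{concavity} is proved in the appendix.

\section{Preliminaries}\label{sec:pre}

\subsection{Support function}
From now on we work with $w=-v$ and $\phi=-\varphi$, and we use $\gamma t$ as the time variable. Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of the Codazzi tensor
\[
A=A[w]=wg-\nabla^2w .
\]
A smooth function $w$ is \emph{admissible} if $w>0$ and $A[w]>0$. When $A>0$ we put $\kappa_i=1/\lambda_i$ and
\[
F=F[w]=f(\lambda),\qquad f(\lambda)=\gamma^{-1}\sigma_k(\kappa)^{-\frac1k}.
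\]
Self-shrinkers are the admissible solutions of $F[w]=w$. The flow and its rescaling $\tilde w=e^tw$ satisfy
\begin{align}
w_t&=-F[w],\label{flow}\\
\tilde w_t&=\tilde w-F[\tilde w].\label{nflow}
\end{align}

The function $f$ is increasing, concave and homogeneous of degree one, with $f(1,\dots,1)=1$. Hence $F$ is superadditive, $F\le\frac1n\operatorname{tr}A$, and $\cT:=\sum f_i\ge1$, where $f_i=\partial f/\partial\lambda_i$. We have
\begin{equation}\label{fi}
f_i\lambda_i^2=\frac fk\,\frac{\sigma_{k-1}(\kappa|i)}{\sigma_k(\kappa)} .
\end{equation}
Together with Maclaurin's inequality, this gives
\begin{equation}\label{forder}
f_1\lambda_1^2\ge\dots\ge f_n\lambda_n^2,\qquad
f_i\lambda_i\le f\le nf_n\lambda_n,\qquad
\sum f_i\lambda_i^2\ge f^2 .
\end{equation}

Along a unit speed geodesic an admissible function satisfies $w''<w$. Therefore
\begin{equation}\label{geod}
0<w(r)\le w(0)\cosh r+w'(0)\sinh r\quad(r\in\R),\qquad\text{and so}\quad|\nabla w|\le w .
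\end{equation}
The point of the hypersurface with normal $\nu\in\Hn$ is $X=w\nu-\nabla w$. In an orthonormal frame $X_i=A_{ij}e_j$, and $X$ is future causal by \eqref{geod}.

In the Klein coordinates $\xi_i=x_i/x_{n+1}$, the function $u^*=-w/x_{n+1}$ is the Legendre transform of the height function $u$. The spatial part of $X$ is $Du^*$, and $A[w]$ is locally comparable to $D^2u^*$. We will use the condition
\begin{equation}\label{LC}
w/x_{n+1}\to0\quad\text{and}\quad w\,x_{n+1}\to\infty\qquad\text{at infinity in }\Hn .
\end{equation}

If $u$ is convex, spacelike and asymptotic to the light cone, then $u>|x|$, and for every $R$
\[
\min\Bigl\{\min_{|x|\le R}(u-|x|),\,R(1-|\xi|)\Bigr\}\le-u^*(\xi)\le\max_{|x|=R}(u-|x|)+R(1-|\xi|).
\]
So $w>0$ and \eqref{LC} holds. Conversely, let $w$ be admissible and satisfy \eqref{LC}. Then $u^*\to0$ and $-u^*/(1-|\xi|)\to\infty$ as $|\xi|\to1$. Hence $Du^*$ maps the unit ball onto $\R^n$, and $w$ defines an entire spacelike strictly convex graph asymptotic to the light cone.

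\subsection{Boundary at infinity}
Let $B_r\subset\Hn$ be the geodesic ball about $o$, and let
\[
P[\phi](y)=\int_{\Sn}|\langle y,(\theta,1)\rangle|^{1-n}\phi(\theta)\,d\theta
\]
be the Poisson integral. For its standard properties we refer to \cite{St}. Let $r\ge1$ and $0<\delta\le1$, and let $E$ be the cap of radius $\delta/\sinh r$ about $\theta$. The formula for the kernel gives
\begin{equation}\label{cap}
P[1_E](y(r,\theta))\ge c_\delta>0,\qquad d\bigl(y(r,\theta),y(r,\theta')\bigr)<\delta\quad\text{for }\theta'\in E,
\end{equation}
with $c_\delta$ independent of $r$.

\subsection{Comparison principle}
For $0\le b<1$ let $\mu(b)=f(1-b^2,1+b,\dots,1+b)$. This function is concave, with $\mu(0)=1$, $\mu'(0)>0$ and $\mu(1^-)=0$. For $b>0$, the equation $\mu(b)=1$ is \eqref{defa}. Thus $\mu>1$ on $(0,a)$ and $\mu<1$ on $(a,1)$. In the half-space model, $A[s^b]/s^b$ has eigenvalue $1-b^2$ in the vertical direction and $1+b$ in the horizontal directions. So
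\begin{equation}\label{horo}
F[s^b]=\mu(b)s^b,\qquad\text{and $e^{(1-\mu(b))t}s^b$ solves \eqref{nflow}.}
\end{equation}

We also use the radial functions $\zeta_b=x_{n+1}^{-b}$ from \cite[Lemma 8.1]{LWY2}. The eigenvalues of $A[\zeta_b]/\zeta_b$ are $1+b$, with multiplicity $n-1$, and $1-b^2+(b+b^2)x_{n+1}^{-2}$. Hence
\begin{equation}\label{zeta}
F[\zeta_b]\ge\mu(b)\zeta_b,\qquad F[\zeta_b]/\zeta_b\to\mu(b)\quad\text{at infinity}.
\end{equation}
Fix $\zeta=\zeta_{a/2}$ and $\mu_0=\mu(a/2)>1$.

A \emph{supersolution} is an admissible function with $F[w]\ge w$, or the zero function. A \emph{subsolution} is a smooth function with $F[w]\le w$ wherever $A[w]>0$. (These names refer to $w$; they are exchanged for $v=-w$.) Sums of supersolutions are supersolutions. Since $F\le w-\Delta w/n$, harmonic functions are subsolutions and self-shrinkers are superharmonic.

\begin{lemma}[Comparison principle]\label{comp}
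\textup{(1)} Let $w_1$ be a subsolution and $w_2$ a supersolution in a bounded domain. If $w_1\le w_2$ on the boundary, then $w_1\le w_2$ inside.

\textup{(2)} Let $w_1,w_2$ be continuous on $\Hn\times[0,T]$ and smooth for $t>0$. Suppose that for $t>0$ the function $w_2$ is admissible, $\partial_tw_2\ge w_2-F[w_2]$, and $\partial_tw_1\le w_1-F[w_1]$ wherever $A[w_1]>0$. Suppose also that $w_1/x_{n+1}\to0$ uniformly at infinity. If $w_1\le w_2$ at $t=0$, then $w_1\le w_2$ for all $t$.
\end{lemma}

\begin{proof}
If $\bar w$ touches $w_1$ from above at a point, then $A[w_1]\ge A[\bar w]$ there.

(1) If the claim fails, then $\bar w=M(w_2+\eps\zeta)$ touches $w_1$ from above at an interior point for some $\eps>0$ and $M>1$. There $w_1\ge F[w_1]\ge F[\bar w]>\bar w$, a contradiction.

(2) Let $\bar w=w_2+\eps e^{2t}x_{n+1}$. Since $A[x_{n+1}]=0$, we have $\bar w_t>\bar w-F[\bar w]$. At a first point of contact we would have $\bar w_t\le\partial_tw_1\le\bar w-F[\bar w]$. So $w_1<\bar w$, and we let $\eps\to0$.
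\end{proof}

\section{Local estimates for the inverse Hessian curvature flow}\label{sec:est}

In this section $w$ is an admissible solution of \eqref{flow} on $\Hn$. Put
\[
\cL=\partial_t-F^{ij}\nabla_i\nabla_j,\qquad|\nabla z|_F^2=F^{ij}z_iz_j,
\]
so that $\cL\log z=\cL z/z+|\nabla\log z|_F^2$. At a given point we use a frame that diagonalizes $A$. The Codazzi equation and the identity $A_{ii,jj}=A_{jj,ii}+\lambda_j-\lambda_i$ give
\begin{gather}
\cL z=-\cT z\quad\text{for }z=w,\ F,\ x_{n+1};\qquad\cL X=-2F\nu;\label{lin}\\
\cL A_{jj}=\cT\lambda_j-2F+F''(\nabla_jA,\nabla_jA).\label{evA}
\end{gather}
Here, with the usual interpretation at equal eigenvalues,
\begin{equation}\label{F2}
F''(B,B)=\sum_{i,l}f_{il}B_{ii}B_{ll}+2\sum_{i<l}\frac{f_i-f_l}{\lambda_i-\lambda_l}B_{il}^2,
\end{equation}
and the quotients in the last sum are nonpositive.

\subsection{Upper bound for \texorpdfstring{$F$}{F}}

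\begin{lemma}\label{speed}
If $w$ is smooth and $F$ is bounded on $\Hn\times[0,T]$, then
\begin{equation}\label{speedest}
F\le64\bigl(1+t^{-\frac12}\bigr)w .
\end{equation}
\end{lemma}

\begin{proof}
By an isometry and a scaling, it suffices to prove this at a point $(o,t_0)$ where $w=1$. Consider the translated solution $\hat w=w+x_{n+1}$. It has the same $A$ and $F$, and its position vector is $\hat X=X+o$. Since $X$ is future causal,
\[
S:=-\langle\hat X,\hat X\rangle=\hat w^2-|\nabla\hat w|^2\ge1 .
\]
By \eqref{lin} and \eqref{forder},
\[
S_i=2\lambda_i\hat w_i,\qquad\cL S=2\sum f_i\lambda_i^2-4F\hat w\ge2F^2-4F\hat w .
\]
The function $q=F/(\hat wS)$ tends to zero at infinity, uniformly in $t$. At a spatial maximum of $q$ we have $\nabla\log F=\nabla\log\hat w+\nabla\log S$. Therefore
\[
\partial_t\log q\le\cL\log q=\frac{2\sum f_i\hat w_iS_i}{\hat wS}-\frac{\cL S}{S}\le\frac{8F\hat w-2F^2}{S}.
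\]
If $q\ge8$, then $F\ge8\hat w$, and the right side is at most $-F^2/S\le-q^2$. Comparison with the equation $q'=-q^3$ gives $q\le8+(2t)^{-1/2}$. At $(o,t_0)$ we have $\hat w=2$ and $S\le4$, and \eqref{speedest} follows.
\end{proof}

\subsection{Differential inequalities for the principal radii}

\begin{lemma}\label{concavity}
For $z\in\R^n$ put $Q(z)=\sum f_{il}\lambda_i\lambda_lz_iz_l$ and $\bar z=\sum f_i\lambda_iz_i/f$. Then
\begin{equation}\label{c1}
Q(z)\le-\Bigl(1+\frac1k\Bigr)f_1\lambda_1(z_1-\bar z)^2 .
\end{equation}
There are $\delta_0,C>0$, depending only on $n$ and $k$, such that if $\lambda_n\le\delta_0f$, then
\begin{equation}\label{c2}
Q(z)+2\sum_{i<n}f_i(\lambda_i+\lambda_n)z_i^2\ge-\Bigl(1-\frac1{2k}\Bigr)f_n\lambda_nz_n^2-Cf\bar z^2 .
\end{equation}
\end{lemma}

The proof is in Appendix \ref{app}. The next inequalities hold in the viscosity sense. That is, they hold for every smooth function that touches $Z$ from above in a backward parabolic neighborhood of the point.

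\begin{lemma}\label{jacobi}
\textup{(1)} The function $Z=\log\lambda_1$ satisfies
\begin{equation}\label{top}
\cL Z\le\cT+f_1Z_1^2-\sum_{i>1}f_iZ_i^2-\Bigl(1+\frac1k\Bigr)f_1\bigl(Z_1-(\log F)_1\bigr)^2 .
\end{equation}

\textup{(2)} There are $\alpha,\eps_0,C_0>0$, depending only on $n$ and $k$, such that
\begin{equation}\label{jac}
\cL Z\le C_0\cT-\eps_0|\nabla Z|_F^2
\end{equation}
holds for $Z=\log\lambda_1-\alpha\log F$ everywhere, and for $Z=-\log\lambda_n-\alpha\log F$ wherever $\lambda_n\le\delta_0F$.
\end{lemma}

\begin{proof}
Let $\psi$ touch $\lambda_1$ from above, and let $J=\{l:\lambda_l\ne\lambda_1\}$. By \cite[Lemma 5]{BCD}, we have $\nabla A_{il}=\delta_{il}\nabla\psi$ for $i,l\notin J$, and
\begin{equation}\label{bcd}
\cL\psi\le\cL A_{11}-2\sum_i\sum_{l\in J}\frac{f_iA_{1l,i}^2}{\lambda_1-\lambda_l}.
\end{equation}
By the Codazzi equation, $A_{1l,1}=\psi_l$ for all $l$. In particular $\psi_l=0$ if $1\ne l\notin J$. In \eqref{bcd} keep only the terms with $i=1$. In \eqref{F2}, with $B=\nabla_1A$, keep the diagonal part and the pairs $\{1,l\}$ with $l\in J$. With $z_i=A_{ii,1}/\lambda_i$ we obtain
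\[
\cL\psi\le\cT\lambda_1+Q(z)-2\sum_{l\in J}\frac{f_l\psi_l^2}{\lambda_1-\lambda_l}.
\]
Since $z_1=(\log\psi)_1$ and $\bar z=(\log F)_1$, inequality \eqref{top} follows from \eqref{c1}.

Next let $\psi$ touch $\lambda_n$ from below. Put $J=\{l:\lambda_l\ne\lambda_n\}$, $B=\nabla_nA$ and $z_i=B_{ii}/\lambda_i$. The same lemma gives
\[
\cL\psi\ge\cT\lambda_n-2F+F''(B,B)+2\sum_i\sum_{l\in J}\frac{f_iB_{il}^2}{\lambda_l-\lambda_n}.
\]
We claim that the off-diagonal entries of $B$ contribute nonnegatively. If $i,l\in J$, half the coefficient of $B_{il}^2$ is at least
\[
\frac{f_i-f_l}{\lambda_i-\lambda_l}+\frac{f_i}{\lambda_l}+\frac{f_l}{\lambda_i}
=\frac{f_i\lambda_i^2-f_l\lambda_l^2}{\lambda_i\lambda_l(\lambda_i-\lambda_l)}\ge0 .
\]
If $l\in J$ and $i\notin J$, it equals $f_l/(\lambda_l-\lambda_n)$. If $i,l\notin J$, then $B_{il}=0$. This proves the claim.

For $n\ne l\notin J$ we have $B_{ll}=A_{nl,l}=0$. For $l\in J$ we have $\lambda_l^2/(\lambda_l-\lambda_n)\ge\lambda_l+\lambda_n$. Thus $\cL\psi+2F$ is at least the left side of \eqref{c2}. Here $z_n=(\log\psi)_n$ and $\bar z=(\log F)_n$, and $F/\lambda_n\le nf_n$. Therefore, where $\lambda_n\le\delta_0F$, the function $Y=-\log\lambda_n$ satisfies
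\begin{equation}\label{Y}
\cL Y\le2n\cT-\frac1{2k}|\nabla Y|_F^2+C|\nabla\log F|_F^2 .
\end{equation}
By \eqref{top} and Young's inequality, $Y=\log\lambda_1$ also satisfies \eqref{Y}. Finally, $\cL\log F=-\cT+|\nabla\log F|_F^2$. So \eqref{jac} holds for $Z=Y-\alpha\log F$ with $\alpha=C+1$.
\end{proof}

\subsection{Estimates from the initial data}

\begin{lemma}\label{initial}
Let $w$ be as in Lemma \ref{speed}, let $\eta=w-\eps x_{n+1}$ with $\eps>0$, and let $\Omega$ be a closed ball with $\eta(\cdot,0)<0$ on $\partial\Omega$.

\textup{(1)} If $c>0$ and $F\ge c\eta$ on $\Omega\times\{0\}$, then $F\ge c\eta$ on $\Omega\times[0,T]$.

\textup{(2)} On $\Omega\times[0,T]$ we have
\[
\lambda_1\eta_+^2\le\sup_{\Omega\times\{0\}}\lambda_1\eta_+^2+C\bigl(t+\sqrt t\bigr)\sup_{\Omega\times\{0\}}w^3 .
\]
If $w$ descends to a compact quotient of $\Hn$, the same holds with $\eps=0$ and $\Omega$ equal to this quotient.
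\end{lemma}

\begin{proof}
Since $w$ decreases in $t$, we have $\eta<0$ on $\partial\Omega\times[0,T]$. By \eqref{lin}, $F$ and $\eta$ solve the same linear equation. This proves (1).

At a positive spatial maximum of $\lambda_1\eta^2$, use \eqref{top} with $\nabla Z=-2\nabla\log\eta$. The terms containing $\eta_i$ with $i>1$ have a good sign, and $|\nabla\eta|\le2w$. Hence
\[
\cL(Z+2\log\eta)\le-\cT+6f_1\frac{\eta_1^2}{\eta^2}\le\frac{24Fw^2}{\lambda_1\eta^2}.
\]
So the maximum of $\lambda_1\eta_+^2$ grows at a rate of at most $24\sup_\Omega Fw^2$. Now (2) follows by integrating \eqref{speedest}.
\end{proof}

\subsection{Local \texorpdfstring{$C^2$}{C2} estimates}
The next result uses no curvature bound at an initial time.

\begin{proposition}\label{compact}
Let $w_m$ be admissible solutions of \eqref{flow} on $\Hn\times(T_0,T_1)$ that converge locally uniformly to a positive function $w$. Suppose that $w$ satisfies \eqref{LC} uniformly on compact time intervals. Suppose also that on each compact set, $F[w_m]$ lies between two positive constants for all large $m$. Then $w_m\to w$ locally smoothly, and $w$ is an admissible solution.
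\end{proposition}

\begin{proof}
Fix $T_0<t_0<\dots<t_5<T_1$ and a closed ball $K\subset\Hn$. Below, $A$, $F$ and $\cL$ refer to $w_m$ with $m$ large, and the constants do not depend on $m$.

\textbf{Step 1:} \emph{$\lambda_n\ge c$ on $K\times[t_1,t_5]$.}
By \eqref{LC} we can choose $\eps>0$ and a closed ball $\Omega\supset K$ such that, for $t\in[t_0,t_5]$, the function $\eta=w_m-\eps x_{n+1}$ is at least $\eps$ on $K$ and negative on $\partial\Omega$. Let $N=\max\{C_0+1,1/\eps_0\}$. Consider a maximum point of
\[
(t-t_0)\,\eta_+^N\,\lambda_n^{-1}F^{-\alpha}\qquad\text{on }\Omega\times[t_0,t_5].
\]
If $\lambda_n>\delta_0F$ there, the maximum is bounded. Otherwise \eqref{jac} and \eqref{lin} give
\[
0\le\frac1{t-t_0}+(C_0-N)\cT+(N-\eps_0N^2)|\nabla\log\eta|_F^2\le\frac1{t-t_0}-\cT .
\]
Since $\cT\ge F/(n\lambda_n)$, the maximum is again bounded.

\textbf{Step 2:} \emph{Graph coordinates.}
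Let $x=Du_m^*$ be the spatial part of $X$, and let $D_R\subset\R^n$ be the Euclidean ball about the origin. By \eqref{geod}, there is $R$ such that $x(K,t)\subset D_R$ for $t\in[t_0,t_5]$.

By \eqref{LC}, there are $r_1<r_2<1$ such that $-u^*\ge4R(1-r_1)$ on $|\xi|=r_1$ and $-u^*\le R(1-r_1)$ on $|\xi|=r_2$. By convexity, the radial derivative of $u_m^*$ exceeds $2R$ on $|\xi|=r_2$. So the image of the ball $K'=\{|\xi|\le r_2\}$ under $x(\cdot,t)$ contains $D_{2R}$.

We use $(x,t)\in D_{2R}\times[t_1,t_5]$ as coordinates. By \eqref{lin} and the chain rule, in these coordinates
\[
\cL=\partial_t-G^{jl}\partial_j\partial_l-2F\nu^j\partial_j,\qquad G^{jl}=\sum_if_i\lambda_i^2\,e_i^je_i^l,
\]
where upper indices denote spatial components. Step 1 applied to $K'$ gives $\kappa_i\le C$. Then \eqref{fi} and \eqref{forder} give $c\le f_i\lambda_i^2\le C$ and $\cT\le C$. Since $\sum_ie_i^je_i^l=\delta^{jl}+\nu^j\nu^l$, the operator $\cL$ is uniformly parabolic with bounded coefficients.

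\textbf{Step 3:} \emph{$\lambda_1\le C$ on $K\times[t_4,t_5]$.}
Let $z=(F^\alpha/\lambda_1)^{\eps_0}$. By \eqref{jac}, $\cL z\ge-Cz$ in the viscosity sense, so $e^{Ct}z$ is a positive supersolution. The Jacobian of the Gauss map is $\prod\kappa_i$. Hence, for each $t\in[t_1,t_5]$,
\[
\operatorname{vol}(K)\le\int_{D_R}\prod_i\kappa_i\,dx\le C\int_{D_R}\lambda_1^{-1}\,dx .
\]
As $\lambda_1^{-1}\le C$, it follows that $z\ge c$ on a subset of $D_R\times[t_2,t_3]$ of measure at least $c$. The weak Harnack inequality of Krylov--Safonov \cite{KS,LW} now gives $z\ge c'>0$ on $D_R\times[t_4,t_5]$. This proves the claim.

Thus \eqref{flow} is concave and locally uniformly parabolic along the sequence. The Evans--Krylov and Schauder estimates \cite{Lie} finish the proof.
\end{proof}

\section{Longtime existence of the inverse \texorpdfstring{$\sigma_k$}{sigma k} curvature flow}\label{sec:long}

\subsection{Approximate problem}
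Call a function \emph{cocompact} if it is invariant under a torsion-free cocompact lattice of isometries of $\Hn$.

For cocompact admissible initial data, \eqref{flow} has a cocompact admissible solution for all time \cite{LWY1}. This also follows from Section \ref{sec:est}. Indeed, on the compact quotient $F/w$ stays between its initial bounds by \eqref{lin}, so $w$ and $F$ have positive bounds on finite time intervals. Lemma \ref{initial}(2) bounds $\lambda_1$. The inequality $F^k\le C\lambda_n\lambda_1^{k-1}$ then bounds $\lambda_n$ from below.

\begin{lemma}\label{approx}
Let $\cM_0$ be as in Theorem \ref{thmB}, and let $w_0=-v_0$. There are cocompact admissible functions $w_{0,m}\to w_0$, locally uniformly, such that on each compact set $K$ we have $A[w_{0,m}]\ge c_Kg$ for all large $m$, with $c_K>0$. If $\cM_0$ is smooth and strictly convex, the convergence is locally smooth.
\end{lemma}

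\begin{proof}
Since $D^2u_0$ is locally bounded, $u_0^*$ is locally uniformly convex in the unit ball. Mollify $u_0^*$ at scale $1/(2m)$ and evaluate the result at $(1-1/m)\xi$. This gives a smooth negative function $u_m^*$ on the closed ball, with positive Hessian. The functions $\psi_m=-x_{n+1}u_m^*$ have all the stated properties except cocompactness. Moreover,
\[
|\nabla^j(\psi_m^{-n})|\le C_{j,m}\,x_{n+1}^{-n}\qquad\text{for all }j\ge0 .
\]

Cocompact lattices exist in every dimension \cite{Bo}, and they are residually finite by Malcev's theorem. So for every $R$ there is a torsion-free cocompact lattice $\Gamma$ with $d(o,\tau o)\ge R$ for all $\tau\in\Gamma\setminus\{1\}$. Put
\[
w_{0,m}=\Bigl(\sum_{\tau\in\Gamma}(\psi_m\circ\tau)^{-n}\Bigr)^{-\frac1n}.
\]
Volume in $\Hn$ grows like $e^{(n-1)r}$. Therefore the series converges locally smoothly, and the sum over $\tau\ne1$ tends locally smoothly to zero as $R\to\infty$.

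The function $H(t_1,t_2,\dots)=(\sum t_i^{-n})^{-1/n}$ is increasing, concave and homogeneous of degree one. Hence $A[w_{0,m}]\ge\sum_\tau H_\tau A[\psi_m\circ\tau]>0$. It remains to choose $R=R(m)$ large enough.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
Let $w_m$ be the cocompact solution with initial value $w_{0,m}$. By \eqref{geod} and \eqref{speedest}, a subsequence converges locally uniformly on $\Hn\times[0,\infty)$ to a function $w$ with
\[
e^{-64(t+2\sqrt t)}\,w_0\le w(\cdot,t)\le w_0 .
\]
So $w$ is positive and satisfies \eqref{LC} uniformly on bounded time intervals.

Given a compact set $K$ and $T>0$, choose $\eps>0$ with $w\ge3\eps x_{n+1}$ on $K\times[0,T]$. Then choose a closed ball $\Omega\supset K$ with $w_0\le\frac\eps2x_{n+1}$ on $\partial\Omega$. Lemma \ref{approx} and Lemma \ref{initial}(1) give $F[w_m]\ge c>0$ on $K\times[0,T]$ for large $m$. Together with \eqref{speedest}, this allows us to apply Proposition \ref{compact}. Thus $w$ is an admissible solution for $t>0$, and it satisfies \eqref{speedest}. By \eqref{LC}, it defines a solution of \eqref{ICF}.

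If $\cM_0$ is smooth and strictly convex, Lemma \ref{initial}(2) bounds $\lambda_1$ on $K\times[0,T]$. The equation is then locally uniformly parabolic up to $t=0$, and the higher order estimates hold up to $t=0$.

Every solution satisfies $0<w\le w_0$. So uniqueness follows from Lemma \ref{comp}(2), applied to $e^tw$. \qed

\section{Self-shrinkers of the inverse Hessian curvature flow}\label{sec:shr}

\subsection{Estimates for all self-shrinkers}

\begin{proposition}\label{universal}
There are $\vartheta<1$ and $C$, depending only on $n$ and $k$, such that every self-shrinker satisfies
\[
|\nabla w|\le\vartheta w,\qquad C^{-1}w\le\lambda_i\le Cw .
\]
In particular, it defines an entire spacelike strictly convex graph asymptotic to the light cone. The self-shrinkers with $w(o)=1$ form a compact set in $C^\infty_{\mathrm{loc}}$.
\end{proposition}

\begin{proof}
By isometry and scaling, it suffices to prove the inequalities at $o$ when $w(o)=1$. Fix $b\in(a,1)$. By \eqref{zeta}, $\zeta_b$ is a subsolution outside some ball $B_{R_0}$. By \eqref{geod}, $w\ge e^{-R_0}\ge e^{-R_0}\zeta_b$ on $\overline B_{R_0}$. Comparing with $w+\eps$ on large annuli and letting $\eps\to0$, we get $w\ge e^{-R_0}\zeta_b$ everywhere. Along the geodesic in the direction of $-\nabla w(o)$, inequality \eqref{geod} gives
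\[
e^{-R_0-br}\le e^{-r}+\bigl(1-|\nabla w(o)|\bigr)\sinh r .
\]
One sufficiently large value of $r$ yields $|\nabla w(o)|\le\vartheta<1$.

Consequently $e^{-\vartheta r}\le w^r\le e^{\vartheta r}$, and \eqref{LC} holds uniformly. Proposition \ref{compact}, applied to the flows $e^{-t}w$, gives the compactness. The bounds for $\lambda_i(o)$ follow from it.
\end{proof}

\subsection{Continuous boundary values}

\begin{lemma}\label{cont}
For each continuous $\phi\ge0$ on $\Sn$ there is a unique $W_\phi$ that is a self-shrinker or zero and extends continuously to $\Sn$ with value $\phi$. The map $\phi\mapsto W_\phi$ is increasing and positively homogeneous, and it commutes with isometries. Moreover,
\begin{equation}\label{W}
W_1=1,\qquad P[\phi]\le W_\phi,\qquad W_{\phi+\chi}\le W_\phi+W_\chi,\qquad|W_\phi-W_\chi|\le W_{|\phi-\chi|}.
\end{equation}
\end{lemma}

\begin{proof}
Uniqueness and the listed properties follow from Lemma \ref{comp}(1) on large balls, after adding a small constant to the supersolution. In particular $|W_\phi-W_\chi|\le\max|\phi-\chi|$ whenever both functions exist. By Proposition \ref{universal}, it is therefore enough to construct $W_\phi$ for smooth $\phi>0$.

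Extend $\phi$ to a smooth positive function $\Phi$ on the closed Poincar\'e ball. Then $|\nabla^2\Phi|\le C/x_{n+1}$, so $A[\Phi]\ge\Phi g-C_1A[\zeta]$ for some $C_1$. For large $M$, the function $\psi=\Phi+M\zeta$ is admissible and
\[
F[\psi]\ge\Phi+(M-C_1)\mu_0\zeta\ge\psi .
\]
Thus $\psi$ is a supersolution with boundary value $\phi$, and $P[\phi]\le\psi$.

Let $\tilde w$ be the rescaled flow from $\psi$ given by Theorem \ref{thmB}. Lemma \ref{comp}(2) gives $P[\phi]\le\tilde w\le\psi$. Comparing $\tilde w$ with its time translates then shows that it is nonincreasing in $t$. So $\tilde w$ converges locally uniformly to a function $W$ with $P[\phi]\le W\le\psi$. By monotonicity and \eqref{speedest}, we have $\tilde w\le F[\tilde w]\le128\tilde w$ for $t\ge1$. Proposition \ref{compact}, applied to $e^{-t}\tilde w(\cdot,t+m)$, shows that $W$ is a self-shrinker.
\end{proof}

\subsection{A subharmonic function}
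The support function of a self-shrinker is superharmonic. We now show that a power of its radial function is subharmonic. This is the source of the $L^p$ estimate.

\begin{lemma}\label{subharm}
Write a self-shrinker as a radial graph $\{e^{h(y)}y:y\in\Hn\}$, and let $p_0=n-1+n/k$. Then $e^{p_0h}$ is subharmonic on $\Hn$, and $w\le e^h\le C(n,k)w$. Consequently,
\begin{equation}\label{p0}
W_\phi(o)\le C(n,k)\|\phi\|_{p_0}\qquad\text{for all continuous }\phi\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
The hypersurface is an entire spacelike graph inside the future light cone. So it meets each timelike ray from the origin once, transversally. Put
\[
q=|\nabla h|^2<1,\qquad\Theta=(1-q)^{-\frac12},\qquad\hat g=g-dh\otimes dh,\qquad B=\hat g+\nabla^2h .
\]
The normal is $\nu=\Theta(y+\nabla h)$, and the two fundamental forms are $e^{2h}\hat g$ and $e^h\Theta B$. In particular $B>0$. Since $w(\nu)=e^h\Theta$, the self-shrinker equation becomes
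\[
\gamma\,\sigma_k^{\frac1k}(\hat g^{-1}B)=1-q .
\]
In a suitable frame $\hat g=\operatorname{diag}(1-q,1,\dots,1)$. Comparing principal minors gives $\sigma_k(B)\ge(1-q)\sigma_k(\hat g^{-1}B)$. By the inequalities of Maclaurin and Bernoulli,
\[
n-q+\Delta h=\operatorname{tr}B\ge n\gamma\,\sigma_k^{\frac1k}(B)\ge n(1-q)^{1+\frac1k}\ge n-\Bigl(n+\frac nk\Bigr)q .
\]
This says that $\Delta h+p_0|\nabla h|^2\ge0$, which is the first claim.

Next, $w(y)=\min_X(-\langle X,y\rangle)\le e^{h(y)}$. On the other hand $e^{2h(y)}=(w^2-|\nabla w|^2)(\nu)$, so Proposition \ref{universal} gives $\cosh d(y,\nu)=\Theta\le(1-\vartheta^2)^{-1/2}$. Hence $e^{h(y)}\le w(\nu)\le Cw(y)$. The mean value inequality now yields $w(o)\le C\|w^r\|_{p_0}$ for all $r$. Letting $r\to\infty$ proves \eqref{p0}.
\end{proof}

\section{The critical exponent}\label{sec:crit}

Define $p_*$ to be the infimum of all $p\in[1,\infty)$ for which there is a constant $C_p$ with
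\begin{equation}\label{Lp}
W_\phi(o)\le C_p\|\phi\|_p\qquad\text{for all continuous }\phi\ge0 .
\end{equation}
Lemma \ref{subharm} shows that $p_*\le n-1+n/k$.

\subsection{The estimate at the endpoint}

\begin{lemma}\label{attained}
If \eqref{Lp} holds with some constant, then it holds with a constant depending only on $n$. Consequently, \eqref{Lp} holds for $p=p_*$.
\end{lemma}

\begin{proof}
We use the half-space model with $o=(0,1)$. Let $U=(-\frac12,\frac12)^{n-1}$, let $\mathcal U$ be the set of nonzero nonnegative continuous functions with compact support in $U$, and let $|\cdot|_p$ be the norm of $L^p(\R^{n-1},dx)$. By hypothesis,
\[
M=\sup_{\chi\in\mathcal U}\frac{W_\chi(o)}{|\chi|_p}\in(0,\infty).
\]
Fix $\phi\in\mathcal U$. By \eqref{geod}, $\omega:=\min_{x\in\overline U}W_\phi(x,1)\ge c(n)W_\phi(o)$.

For $\chi\in\mathcal U$ and large integers $N$, put
\[
\chi_N(x)=\chi(x)\sum_{j\in\mathbb Z^{n-1}}\phi(Nx-j).
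\]
Then $\chi_N\in\mathcal U$ and $|\chi_N|_p\to|\chi|_p|\phi|_p$. Given $x\in\R^{n-1}$, choose $j$ with $Nx-j\in\overline U$. By uniform continuity,
\[
\chi_N\ge\bigl(\chi(x)-o(1)\bigr)_+\,\phi(N\cdot-j),
\]
where $o(1)\to0$ uniformly in $x$. Dilations and translations are isometries, so Lemma \ref{cont} gives
\[
W_{\chi_N}(x,1/N)\ge\omega\chi(x)-o(1)\ge\omega W_\chi(x,1/N)-o(1).
\]
Also $W_\chi$ tends to zero at the ideal point $\infty$. By Lemma \ref{comp}(1), $\omega W_\chi\le W_{\chi_N}+o(1)$ in the horoball $\{s>1/N\}$. Evaluating at $o$ and letting $N\to\infty$, we get
\[
\omega W_\chi(o)\le M|\chi|_p|\phi|_p .
\]
Divide by $|\chi|_p$ and take the supremum over $\chi$. This gives $\omega\le|\phi|_p$, and therefore $W_\phi(o)\le C(n)\|\phi\|_p$.

Finitely many rotated copies of $U$ cover $\Sn$. A partition of unity and \eqref{W} give the same estimate for all continuous $\phi\ge0$. Finally, let $p$ decrease to $p_*$.
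\end{proof}

By Lemma \ref{attained}, invariance under isometries and \eqref{W},
\begin{equation}\label{stab}
|W_\phi-W_\chi|\le W_{|\phi-\chi|}\le C\,P\bigl[|\phi-\chi|^{p_*}\bigr]^{1/p_*}\qquad\text{on }\Hn .
\end{equation}
So $\phi\mapsto W_\phi$ extends by continuity to all nonnegative $\phi\in L^{p_*}$, and \eqref{W} and \eqref{stab} remain true. If $\phi\not\equiv0$, then $W_\phi\ge P[\phi]>0$, and $W_\phi$ is a self-shrinker by Proposition \ref{universal}.

\subsection{Lower bound for the exponent}

\begin{lemma}\label{lower}
We have $p_*>(n-1)/a$.
\end{lemma}

\begin{proof}
We linearize at the self-shrinker $s^a$. Let $f_{\mathrm v}$ and $f_{\mathrm h}$ be the derivatives of $f$ at $(1-a^2,1+a,\dots,1+a)$ with respect to the first variable and to any other variable. Put $\tau=f_{\mathrm h}/f_{\mathrm v}$. By concavity and homogeneity, every self-shrinker satisfies
\[
w=F[w]\le f_{\mathrm v}A(s\partial_s,s\partial_s)+f_{\mathrm h}\sum_{i<n}A(s\partial_i,s\partial_i),
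\]
with equality for $s^a$. This inequality reads $\mathcal Pw\le0$, where
\[
\mathcal Pw=s^2(w_{ss}+\tau\Delta_xw)+\bigl(1-(n-1)\tau\bigr)sw_s-c_*w,\qquad
c_*=\frac{f_{\mathrm v}+(n-1)f_{\mathrm h}-1}{f_{\mathrm v}}\ge0 .
\]
Since $\mathcal Ps^a=0$, we have $\mathcal Ps^b=(b-a)(b-a+\ell)s^b$ with $\ell=2a-(n-1)\tau$. As $c_*\ge0$, we have $\ell\ge a$. We also have
\begin{equation}\label{ell}
\ell<n-1 .
\end{equation}
For $n\ge3$ this holds because $a<1$. For $(n,k)=(2,1)$ it holds because $a=\frac12$. For $(n,k)=(2,2)$ we have $a=\frac{\sqrt5-1}2$ and $\tau=1-a$, so $\ell=3a-1<1$.

Put $\rho=(s^2+|x|^2/\tau)^{1/2}$ and $\sigma=s/\rho\in(0,1]$. A direct calculation gives
\[
\mathcal P(s^b\rho^j)=\bigl[(b-a)(b-a+\ell)+j(j+n-1+2b-2a+\ell)\sigma^2\bigr]s^b\rho^j .
\]
For small $\eps>0$, let $\underline w=\rho^{a-\eps}\bigl(\sigma^a+M\eps\,\sigma^{a-\ell}\bigr)$. Then
\[
\mathcal P\underline w=\eps\rho^{a-\eps}\sigma^{a+2}\bigl[M(\ell-\eps)(n-1-\eps)\sigma^{-\ell}-(n-1+\ell-\eps)\bigr]\ge0
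\]
for a large constant $M$ independent of $\eps$.

Suppose that $p_*\le p_1:=(n-1)/a$, and let $\phi(x)=|x|^{a-\eps}$. The spherical measure is $c(1+|x|^2)^{1-n}dx$, so $\|\phi\|_{p_1}^{p_1}\le C/\eps$. By \eqref{stab},
\begin{equation}\label{up}
W_\phi(o)\le C\eps^{-a/(n-1)} .
\end{equation}

On the other hand, $P[\phi]$ is homogeneous of degree $a-\eps$. On $\{\rho=1\}$ it is at least $P[\min\{|x|,1\}]\ge c$. Hence $W_\phi\ge c\rho^{a-\eps}$, with $c$ independent of $\eps$. On the boundary of the cone $\{\sigma>\eps^{1/\ell}\}$ we have $\underline w=(1+M)\eps^{a/\ell}\rho^{a-\eps}$. Therefore, on that boundary,
\begin{equation}\label{down}
W_\phi\ge c'\eps^{-a/\ell}\,\underline w .
\end{equation}
Within the cone, $\underline w=o(1+s^a)$ both as $\rho\to0$ and as $\rho\to\infty$, and $\mathcal P(1+s^a)\le0$. Add $\delta(1+s^a)$ to $W_\phi$, apply the maximum principle on truncated cones, and let $\delta\to0$. This proves \eqref{down} inside the cone. At $o$ it gives $W_\phi(o)\ge c'\eps^{-a/\ell}$. For small $\eps$ this contradicts \eqref{up}, by \eqref{ell}.
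\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
We need one more comparison result.

\begin{lemma}\label{Lpcomp}
Let each of $w_1,w_2$ be a self-shrinker or zero. If $\chi_r=(w_1^r-w_2^r)_+$ tends to zero in $L^{p_*}$ as $r\to\infty$, then $w_1\le w_2$.
\end{lemma}

\begin{proof}
Let $y\in\partial B_r$ with $r\ge1$. By \eqref{geod}, $\chi_r\ge e^{-\delta}w_1(y)-e^\delta w_2(y)$ on the cap in \eqref{cap}. Hence, on $\partial B_r$,
\[
e^{-\delta}w_1\le e^\delta w_2+c_\delta^{-1}P[\chi_r]\le e^\delta w_2+c_\delta^{-1}W_{\chi_r}.
\]
The last expression is a supersolution, so it bounds $e^{-\delta}w_1$ in $B_r$. By \eqref{stab}, $W_{\chi_r}\to0$ pointwise as $r\to\infty$. Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The bounds \eqref{window} are Lemmas \ref{subharm} and \ref{lower}.

(1) Put $v_\varphi=-W_\phi$. The mean of a Poisson integral over $\partial B_r$ equals the mean of its boundary data. So \eqref{stab} gives
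\[
\|W_\phi^r-W_\chi^r\|_{p_*}\le C\|\phi-\chi\|_{p_*}.
\]
Approximating $\phi$ by continuous functions $\chi$ shows that $W_\phi^r\to\phi$ in $L^{p_*}$. Taking $\chi$ to be the constant $\phi(\theta)$ in \eqref{stab} gives
\[
|W_\phi-\phi(\theta)|^{p_*}\le C\,P\bigl[|\phi-\phi(\theta)|^{p_*}\bigr].
\]
The right side tends to zero nontangentially at every $L^{p_*}$-Lebesgue point $\theta$. It tends to zero without restriction at every point of continuity. Uniqueness follows from Lemma \ref{Lpcomp}, and the last assertion from Proposition \ref{universal}.

(2) If $\phi\in L^p$, then \eqref{stab} and Jensen's inequality give $\|W_\phi^r\|_p\le C\|\phi\|_p$.

Conversely, let $w$ be a self-shrinker with $\sup_r\|w^r\|_p<\infty$. It is positive and superharmonic. Let $H\ge0$ be its greatest harmonic minorant, so that $\|w^r-H^r\|_1\to0$. Since $H^r$ is bounded in $L^p$ and $p>1$, we have $H=P[\phi]$ for some nonnegative $\phi\in L^p$, and $H^r\to\phi$ in $L^1$. Thus $w^r\to\phi$ in $L^1$, and by interpolation in $L^{p_*}$. Lemma \ref{Lpcomp} gives $w=W_\phi$. In particular $\phi\not\equiv0$.

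(3) Since \eqref{Lp} fails, there are continuous $\phi_j\ge0$ with $\|\phi_j\|_p\le2^{-j}$ and $W_{\phi_j}(o)\ge j$. Let $\phi=1+\sum\phi_j\in L^p$. Suppose that a self-shrinker satisfies $w^r\to\phi$ in measure. For fixed $j$, the functions $(W_{\phi_j}^r-w^r)_+$ are uniformly bounded and tend to zero in measure. Lemma \ref{Lpcomp} then gives $w(o)\ge j$ for every $j$, which is impossible.
\end{proof}

\section{Convergence to the self-shrinker}\label{sec:conv}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\tilde w$ be the rescaled flow with initial value $w_0=-v_0$. Note that $0\le\phi\le\mathcal Nw_0$, so $\phi\in L^{p_*}$.

\textbf{Step 1:} \emph{Locally uniform convergence.}
Let $\chi\ge0$ be continuous on $\Sn$, and put $z=|w_0-W_\chi|$. For $R\ge1$ define
\[
\psi_R(\theta)=\sup\{z(y):y\in\mathcal C(\theta)\setminus B_R\}\le\mathcal Nw_0(\theta)+\max\chi .
\]
By dominated convergence, $\psi_R\to|\phi-\chi|$ in $L^{p_*}$ as $R\to\infty$. By \eqref{cap} with $\delta=1$, outside $B_R$ we have
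\[
z\le c_1^{-1}P[\psi_R]\le c_1^{-1}W_{\psi_R}.
\]
Choose $M$ with $z\le M\zeta$ in $B_R$, and put
\[
\Psi=c_1^{-1}W_{\psi_R}+Me^{-(\mu_0-1)t}\zeta .
\]
Then $z\le\Psi(\cdot,0)$ on $\Hn$. By \eqref{zeta} and superadditivity, $\Psi_t\ge\Psi-F[\Psi]$. The same inequality holds for $W_\chi+\Psi$ and for $\tilde w+\Psi$. Two applications of Lemma \ref{comp}(2) give $|\tilde w-W_\chi|\le\Psi$ for all $t$. Letting $t\to\infty$ and then $R\to\infty$, we obtain
\[
\limsup_{t\to\infty}|\tilde w-W_\phi|\le(1+c_1^{-1})\,W_{|\phi-\chi|}.
\]
Now let $\chi\to\phi$ in $L^{p_*}$. By \eqref{stab}, $\tilde w\to W_\phi$ pointwise. By \eqref{geod}, the convergence is locally uniform. If $\phi\equiv0$, then $\tilde w\to0$, and the height functions tend locally uniformly to $|x|$.

\textbf{Step 2:} \emph{Smooth convergence.}
Suppose that $\phi\not\equiv0$. We use Y.~Wang's parabolic version \cite[Corollary 1.2]{YW} of Savin's small perturbation theorem \cite{Sa}, in the following form. Let $v_\infty$ be a smooth solution of $v_t=\mathcal F(D^2v,Dv,v,x)$ on a closed parabolic cylinder. Assume that $\mathcal F$ is degenerate elliptic, and that it is smooth and uniformly elliptic near the $2$-jets of $v_\infty$. Then viscosity solutions that tend uniformly to $v_\infty$ are eventually bounded in $C^{2,\beta}$, $0<\beta<1$, on the half cylinder, and they tend to $v_\infty$ in $C^2$ there.

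Extend $F$ by zero to matrices that are not positive definite. The extension is continuous and degenerate elliptic, because $f$ vanishes on the boundary of the positive cone. Since $A[W_\phi]>0$, the theorem applies in local coordinates to $v_\infty=-W_\phi$ and the time translates of $-\tilde w$. The Schauder estimates then give $\tilde w\to W_\phi$ locally smoothly. The gradient of $-W_\phi/x_{n+1}$ is a diffeomorphism from the Klein ball onto $\R^n$. Therefore the height functions also converge locally smoothly on $\R^n$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{concavity}}\label{app}

For a subset $I\subset\{1,\dots,n\}$ with $k$ elements, put
\[
\pi_I=\frac{\prod_{i\in I}\kappa_i}{\sigma_k(\kappa)},\qquad z_I=\sum_{i\in I}z_i .
\]
Let $\pi_i=\sum_{I\ni i}\pi_I$ and $\pi_{il}=\sum_{I\ni i,l}\pi_I$. By \eqref{fi}, $\pi_i=kf_i\lambda_i/f$, so $\sum\pi_Iz_I=\sum\pi_iz_i=k\bar z$. Differentiating $f$ twice along the line $\lambda_i(1+tz_i)$ gives
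\begin{equation}\label{Qform}
-\frac kf\,Q(z)=\sum_I\pi_Iz_I^2+\sum_i\pi_iz_i^2-k(k+1)\bar z^2 .
\end{equation}

\begin{proof}[Proof of \eqref{c1}]
By homogeneity, $Q$ is unchanged when the same constant is added to all $z_i$. So we may assume that $\bar z=0$. If $1\in I$, the Cauchy--Schwarz inequality gives
\[
z_1^2\le k\Bigl(z_I^2+\sum_{i\in I\setminus\{1\}}z_i^2\Bigr).
\]
Multiply by $\pi_I$ and sum over all $I\ni1$. This yields $\sum_I\pi_Iz_I^2+\sum_{i>1}\pi_iz_i^2\ge\pi_1z_1^2/k$. Now \eqref{c1} follows from \eqref{Qform}.
\end{proof}

\begin{proof}[Proof of \eqref{c2}]
If $k=1$, then $f\le n\lambda_n$, and the statement is vacuous for $\delta_0<1/n$. Let $k\ge2$, and put $\Sigma=\sum_{i\ne l}\pi_{il}z_iz_l$. By \eqref{Qform}, $\frac kfQ(z)\ge-\Sigma-2\sum\pi_iz_i^2$. So it suffices to prove that
\begin{equation}\label{goal}
\Sigma\le-\Bigl(1+\frac1{2k}\Bigr)\pi_nz_n^2+2\sum_{i<n}\frac{\kappa_i}{\kappa_n}\pi_iz_i^2+C\bar z^2 .
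\end{equation}

Put $\omega=\sum_{i<n}\pi_iz_i=k\bar z-\pi_nz_n$, and for $i<n$ put
\[
r_i=\pi_i-\pi_{in}=\frac{\kappa_i\,\sigma_{k-1}(\kappa|i,n)}{\sigma_k(\kappa)}\le\frac{\kappa_i}{\kappa_n}\pi_n .
\]
We use the concavity of $\sigma_k^{1/k}$ in the direction $(\kappa_1z_1,\dots,\kappa_{n-1}z_{n-1},0)$. It bounds the part of $\Sigma$ with $i,l<n$ by $(1-\frac1k)\omega^2$. Hence
\[
\Sigma\le\Bigl(1-\frac1k\Bigr)\omega^2+2z_n\omega-2z_n\sum_{i<n}r_iz_i .
\]
Since $k/n\le\pi_n\le1$, the first two terms add up to at most $-(1+\frac3{4k})\pi_nz_n^2+C\bar z^2$. For the last term,
\[
2r_i|z_iz_n|\le2\frac{\kappa_i}{\kappa_n}\pi_iz_i^2+\frac{r_i^2\kappa_n}{2\pi_i\kappa_i}z_n^2
\le2\frac{\kappa_i}{\kappa_n}\pi_iz_i^2+\frac{r_i}{2\pi_i}\pi_nz_n^2 .
\]

It remains to show that $r_i/\pi_i$ is small. If $k=n$, then $r_i=0$. Otherwise, let $\kappa'$ be the $(k-1)$-th largest entry of $(\kappa|i,n)$. Then $(\kappa')^k\le\sigma_k(\kappa)$, so $\kappa'\le C/f$. Therefore
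\[
\frac{r_i}{\pi_i}=\frac{\sigma_{k-1}(\kappa|i,n)}{\sigma_{k-1}(\kappa|i)}
\le\frac{\sigma_{k-1}(\kappa|i,n)}{\kappa_n\,\sigma_{k-2}(\kappa|i,n)}
\le\frac{C\kappa'}{\kappa_n}\le\frac{C\lambda_n}{f}\le C\delta_0 .
\]
For small $\delta_0$ this proves \eqref{goal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And} M. T. Anderson, \emph{The Dirichlet problem at infinity for manifolds of negative curvature}, J. Differential Geom. 18 (1983), 701--721.

\bibitem{ACFM} B. Andrews, X. Chen, H. Fang and J. McCoy, \emph{Expansion of co-compact convex spacelike hypersurfaces in Minkowski space by their curvature}, Indiana Univ. Math. J. 64 (2015), 635--662.

\bibitem{Bo} A. Borel, \emph{Compact Clifford--Klein forms of symmetric spaces}, Topology 2 (1963), 111--122.

\bibitem{BCD} S. Brendle, K. Choi and P. Daskalopoulos, \emph{Asymptotic behavior of flows by powers of the Gaussian curvature}, Acta Math. 219 (2017), 1--16.

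\bibitem{CD} B. Choi and P. Daskalopoulos, \emph{Evolution of noncompact hypersurfaces by inverse mean curvature}, Duke Math. J. 170 (2021), 2755--2803.

\bibitem{Choi} H. I. Choi, \emph{Asymptotic Dirichlet problems for harmonic functions on Riemannian manifolds}, Trans. Amer. Math. Soc. 281 (1984), 691--716.

\bibitem{DH} P. Daskalopoulos and G. Huisken, \emph{Inverse mean curvature evolution of entire graphs}, Calc. Var. Partial Differential Equations 61 (2022).

\bibitem{Ger} C. Gerhardt, \emph{Flow of nonconvex hypersurfaces into spheres}, J. Differential Geom. 32 (1990), 299--314.

\bibitem{GRW} P. Guan, C. Ren and Z. Wang, \emph{Global $C^2$-estimates for convex solutions of curvature equations}, Comm. Pure Appl. Math. 68 (2015), 1287--1325.

\bibitem{GS} P. Guan and M. Sroka, \emph{A special concavity property for positive Hessian quotient operators}, arXiv:2509.16406.

\bibitem{HI} G. Huisken and T. Ilmanen, \emph{Higher regularity of the inverse mean curvature flow}, J. Differential Geom. 80 (2008), 433--451.

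\bibitem{KS} N. V. Krylov and M. V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980), 161--175.

\bibitem{LWY1} D. Li, Z. Wang and S. Yin, \emph{Inverse Hessian curvature flow in Minkowski space I: Cocompact hypersurfaces}, arXiv:2606.14082.

\bibitem{LWY2} D. Li, Z. Wang and S. Yin, \emph{Inverse Hessian curvature flow in Minkowski space II: The Dirichlet problem at infinity}, arXiv:2608.20037.

\bibitem{Lie} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{Sa} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007), 557--578.

\bibitem{St} M. Stoll, \emph{Harmonic and Subharmonic Function Theory on the Hyperbolic Ball}, Cambridge University Press, 2016.

\bibitem{Sul} D. Sullivan, \emph{The Dirichlet problem at infinity for a negatively curved manifold}, J. Differential Geom. 18 (1983), 723--732.

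\bibitem{SW} G. Sz\'ekelyhidi and B. Weinkove, \emph{Weak Harnack inequalities for eigenvalues and constant rank theorems}, arXiv:2010.10692.

\bibitem{Ur} J. Urbas, \emph{On the expansion of starshaped hypersurfaces by symmetric functions of their principal curvatures}, Math. Z. 205 (1990), 355--372.

\bibitem{LW} L. Wang, \emph{On the regularity theory of fully nonlinear parabolic equations: I}, Comm. Pure Appl. Math. 45 (1992), 27--76.

\bibitem{YW} Y. Wang, \emph{Small perturbation solutions for parabolic equations}, Indiana Univ. Math. J. 62 (2013), 671--697; arXiv:1111.5888.

\bibitem{WX} Z. Wang and L. Xiao, \emph{Entire convex curvature flow in Minkowski space}, arXiv:2205.06849.

\bibitem{Wo} T. H. Wolff, \emph{Gap series constructions for the $p$-Laplacian}, J. Anal. Math. 102 (2007), 371--394.

\bibitem{Zh} R. Zhang, \emph{$C^2$ estimates for $k$-Hessian equations and a rigidity theorem}, arXiv:2408.10781.

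\end{thebibliography}

\end{document}
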